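\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\bbz{\mathbb{Z}}
\def\bbq{\mathbb{Q}}
\def\bbf{\mathbb{F}}
\def\bbg{\mathbb{G}}
\def\bbu{\mathbb{U}}
\def\bbe{\mathbb{E}}
\def\bbp{\mathbb{P}}
\def\gcal{\mathcal{G}}
\def\ocal{\mathcal{O}}
\def\ncal{\mathcal{N}}
\def\gfr{\mathfrak{g}}
\def\gbf{\mathbf{g}}
\def\hbf{\mathbf{h}}
\def\vare{\varepsilon}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\dep{dep}

\begin{document}
\title{Super-approximation for random generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{22E40, 05C48, 60B15}
\begin{abstract}
Let $\bbg$ be a connected, simply connected, perfect $\bbq$-group. Let $g_1,\dots,g_k$ be independent Haar-random elements of $\prod_{p\nmid q_0}\bbg(\bbz_p)$, where $q_0$ depends only on $\bbg$. We prove that, with probability tending to one as $k\to\infty$, the non-trivial eigenvalues of the Cayley graphs modulo $q$ are at most $\vare$ in absolute value, simultaneously for all $q$ coprime to $q_0$ in which no prime has exponent above $\exp\exp(c_\vare\sqrt k)$. In particular, for every $q$, $O((\log\log\log q)^2)$ random elements of $\SL_N(\bbz/q\bbz)$ generate an expander, where the Alon--Roichman theorem asks for about $\log q$. The proof uses no sum-product theorem. Whether a fixed $k$ suffices for all exponents remains open.
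\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Statement of the main results.}
Let $\bbg\subseteq\GL_N$ be a connected, simply connected, perfect $\bbq$-group. Thus $[\bbg,\bbg]=\bbg$ and $\bbg=\bbg_s\ltimes\bbu$, with $\bbg_s$ simply connected semisimple and $\bbu$ unipotent. Given $q_0\in\bbz^+$, let $\gcal$ be the Zariski-closure of $\bbg$ in $(\GL_N)_{\bbz[1/q_0]}$, and put
\[
G:=\prod_{p\nmid q_0}\gcal(\bbz_p).
\]
For a tuple $\gbf=(g_1,\dots,g_k)\in G^k$ let $\mu_{\gbf}:=\frac1{2k}\sum_j(\delta_{g_j}+\delta_{g_j^{-1}})$. For $q$ coprime to $q_0$, let $\lambda(\gbf;q)$ be the norm of convolution by $\mu_\gbf$ on the functions of mean zero on $\gcal(\bbz/q\bbz)$. This is the largest absolute value of a non-trivial eigenvalue of the normalized adjacency operator of the Cayley graph modulo $q$.

{\em Super-approximation} is the statement that $\lambda(\gbf;q)$ stays away from $1$ as $q$ ranges over a large set of moduli. The classical theorems of this kind concern tuples with rational or algebraic entries. Such tuples form a countable subset of $G^k$, and their arithmetic enters the proofs in an essential way. Here we treat {\em random} tuples, that is, tuples of independent Haar-distributed elements of $G$. We write $\nu_p(q)$ for the exponent of $p$ in $q$.

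\begin{thm}\label{t:main}
There is $q_0=q_0(\bbg)$, equal to $1$ if $\bbg=\SL_N$, such that for every $\vare>0$ there is $C=C(\bbg,\vare)$ with the following property. Suppose $M\ge16$ and
\[
k\ge C(\log\log M)^2.
\]
Then with probability at least $1-\exp(-k^{1/10})$ a random tuple $\gbf\in G^k$ satisfies $\lambda(\gbf;q)\le\vare$ simultaneously for all $q$ in
\[
\{q\in\bbz^+\mid \gcd(q,q_0)=1,\ \nu_p(q)\le M\text{ for all }p\}.
\]
\end{thm}

There is no restriction on the number or the size of the prime factors of $q$. Perfectness is necessary: without it about $\log p$ generators are needed already modulo a prime $p$ (Proposition~\ref{p:Necessary}).

\subsection{Comparing with earlier results.}
For rational generators, super-approximation was developed in \cite{BG1,BG2,BGS,BV,SGV,SG1,SG2,HS}. Salehi Golsefidy \cite{SG2} proved it for all perfect groups and two families of moduli: the prime powers, and the integers with $\nu_p(q)\le M$ for all $p$. Theorem~\ref{t:main} is the counterpart of the second case for random generators. Its eigenvalue bound is arbitrarily small and does not deteriorate with $M$, at the price of a number of generators that grows very slowly with $M$.

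For random generators and prime moduli, two generators are enough. This is due to Bourgain and Gamburd \cite{BG1} for $\SL_2$, and to Breuillard, Green, Guralnick and Tao \cite{BGGT} for simple groups of bounded rank. Becker and Breuillard \cite{BB} have since shown that exceptional pairs are very rare. For a general modulus, the only published bound that we know is the theorem of Alon and Roichman \cite{AR}, by which $O_\vare(\log|H|)$ random elements suffice in any finite group $H$.

The obstruction is already visible for $q=p^m$. The Bourgain--Gamburd method starts from the fact that words of length $c\log q$ are rarely trivial modulo $q$. For rational generators this follows from a bound on heights. For random ones, a word of length $n$ is a polynomial of degree about $n$ in the generators, and such a polynomial can vanish modulo $q$ with probability $q^{-1/n}$. A union bound over words therefore reaches only the length $\sqrt{\log q}$. The same square root appears in the work of Kaloshin and Rodnianski \cite{KR} on ${\rm SO}(3)$; see also \cite{GHSSV}.

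We apply this union bound only to words in which a few chosen generators occur {\em rarely}. The main new step (Proposition~\ref{p:Round}) turns information about such words into information about all words. Each use of it replaces the ratio $\log q/n$ by a smaller power of itself, and costs no more than a bounded number of generators.

One expects that a fixed $k$ works for all $M$. This is the congruence analogue of the spectral gap conjecture of Gamburd, Jakobson and Sarnak \cite{GJS} for ${\rm SU}(2)$, whose current status is described in \cite{PS}. {\em We do not prove it.} Our argument needs about $\log\log M$ rounds, and we do not know how to make the cost of a round tend to zero.

\subsection{Applications.}
\subsubsection{Random Cayley graphs.} Since $\nu_p(q)\le\log_2q$, Theorem~\ref{t:main} gives the following.

\begin{cor}\label{c:Cayley}
Let $q\ge2^{16}$ be coprime to $q_0$, and let $k\ge C'(\log\log\log q)^2$, where $C'=C'(\bbg,\vare)$. With probability at least $1-\exp(-k^{1/10})$, the Cayley graph of $\gcal(\bbz/q\bbz)$ with respect to $k$ independent uniform elements has all its non-trivial normalized eigenvalues in $[-\vare,\vare]$.
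\end{cor}

\subsubsection{Spectral gap and orbit equivalence.} Put $G_M:=\prod_{p\nmid q_0}\gcal(\bbz/p^M\bbz)$. When the conclusion of Theorem~\ref{t:main} holds with some $\vare<1$, the image $\Gamma$ of $\langle\gbf\rangle$ in $G_M$ is dense, and $\Gamma\curvearrowright G_M$ has spectral gap. Ioana's rigidity theorem \cite[Theorem A]{Ioa} then applies. Namely, let $\Gamma'$ be a countable dense subgroup of a profinite group $H$. The translation actions $\Gamma\curvearrowright G_M$ and $\Gamma'\curvearrowright H$ are orbit equivalent if and only if there are open subgroups $G'\subseteq G_M$ and $H'\subseteq H$ of the same index, and a continuous isomorphism $G'\to H'$ carrying $\Gamma\cap G'$ onto $\Gamma'\cap H'$.

\section{Preliminary results and notation.}
\subsection{Notation.}
We write $X\ll Y$ or $X=O(Y)$ if $|X|\le cY$ for a constant $c$. These constants may depend on $\bbg$, and from Section~\ref{s:Reduction} on also on $\vare$, but never on a prime. We write $\ocal=\ocal_p$ for the ring of integers of the maximal unramified extension of $\bbq_p$; its residue field is $\overline\bbf_p$. We put $d:=\dim\bbg$ and $\gfr:={\rm Lie}\,\gcal$, and we assume $d>0$. The kernel of reduction modulo $p^m$ in $\gcal(\bbz_p)$ is $G_p[p^m]$.

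The normalized trace of an operator is denoted by $\tau$, and $\mu^{(n)}$ is the $n$-th convolution power of $\mu$. The {\em conductor} of an irreducible unitary representation $\rho$ of $G$ is the least $Q$ such that $\rho$ factors through $\gcal(\bbz/Q\bbz)$. There are at most $Q^{N^2}$ such representations, each of dimension at most $Q^{N^2}$. Words are not assumed to be reduced unless we say so.

\subsection{Necessity.}
\begin{prop}\label{p:Necessary}
Suppose that $\bbg$ is connected but not perfect, and that $p$ is large. If $h\ge4$ is an integer with $h^k<p-1$, then $\lambda(\gbf;p)\ge\cos(2\pi/h)$ for every $\gbf\in G^k$.
\end{prop}
\begin{proof}
By Lang's theorem, $\gcal(\bbf_p)$ maps onto the $\bbf_p$-points of a connected commutative group of positive dimension. So it has at least $p-1$ one-dimensional characters. Cut the unit circle into $h$ equal arcs. Two of the characters send each $g_j$ into the same arc, and their quotient gives the required eigenvalue.
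\end{proof}

\subsection{The choice of $q_0$.}
Let $(\varrho_\iota)_{\iota\in I}$ be the adjoint representations of the absolutely simple factors of $\bbg_s$, regarded as representations of $\bbg$ over a number field. We choose $q_0$ so that the following hold for all $p\nmid q_0$, after embedding this field in the fraction field of $\ocal$.
\begin{enumerate}
\item[(G1)] $\gcal$ is smooth over $\bbz_p$, with geometrically connected special fiber.
\item[(G2)] There is a morphism $\psi$ over $\bbz_p$ from an affine space of dimension $O(1)$ to $\gcal$ which is dominant modulo $p$. The entries of $\psi(x)$ and $\psi(x)^{-1}$ have degree $O(1)$.
\item[(G3)] Each $\varrho_\iota$ is a representation of $\gcal$ over $\ocal$ of rank at least $2$, irreducible modulo $p$. There is a cocharacter $\gamma$ of $\gcal$ over $\ocal$ whose highest and lowest weight spaces in $\varrho_\iota$ have rank one.
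\end{enumerate}
Properties (G1) and (G3) are standard for large $p$; in (G3) one takes a regular cocharacter.

For (G2), recall that for large $p$ the Levi factor is quasi-split over $\bbz_p$. Let $\mathfrak n^\pm$ be the nilradicals of two opposite Borel subalgebras. They generate the Lie algebra of the Levi factor, and the span of their conjugates is stable under ${\rm ad}\,\mathfrak n^\pm$. Since the Lie algebra of $\bbu$ also consists of nilpotent matrices, $\gfr(\bbz_p)$ has a basis $X_1,\dots,X_d$ of nilpotent matrices. The map $\psi(x)=\prod_j\exp(x_jX_j)$ is \'etale at $0$, hence dominant modulo $p$.

For $\bbg=\SL_N$ we take for $\varrho_\iota$ the standard representation instead. Then all three properties hold at every prime, with $\gamma(z)={\rm diag}(z,1,\dots,1,z^{-1})$ and with $\psi$ a long enough product of elementary matrices.

For $g\in\gcal(\ocal)$, the {\em depth} $\dep_{p,\iota}(g)$ is the supremum of the $v\ge0$ such that $\varrho_\iota(g)$ is scalar modulo $p^v$. The elements of depth at least $v$ form a normal subgroup. For $q$ coprime to $q_0$ let
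\[
Z_\iota(q):=\{g\in G\mid \dep_{p,\iota}(g_p)\ge\nu_p(q)\text{ for all }p\mid q\}.
\]
This is an open normal subgroup of $G$.

For a regular function $f$ on $\gcal^t$ over $\ocal$, let $\|f\|$ be the supremum of $|f|_p$ on $\gcal(\ocal)^t$. The next lemma is proved in the appendix.

\begin{lem}\label{l:Remez}
Let $f\ne0$ be given by a polynomial of degree at most $D_0$ in the entries of $c_1^{\pm1},\dots,c_t^{\pm1}$, where $D_0\ge1$. There is an integer $D\ll tD_0$, depending only on $\bbg$, $t$ and $D_0$, such that for Haar-random $c\in\gcal(\bbz_p)^t$ and all $l>0$
\[
\bbp\big(|f(c)|_p\le p^{-l}\|f\|\big)\le Dp^{-\lceil l/D\rceil}.
\]
\end{lem}

\subsection{A character bound.}
\begin{prop}\label{p:Character}
There are $\eta,c_1\in(0,1)$, depending only on $\bbg$, with the following property. Let $\rho$ be an irreducible representation of $G$ of sufficiently large conductor $Q$. If $g\notin Z_\iota(q)$ for all $\iota\in I$ and all divisors $q\ge Q^\eta$ of $Q$, then $|\tau(\rho(g))|\le Q^{-c_1}$.
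\end{prop}
\begin{proof}
Write $\rho=\bigotimes_{p\mid Q}\rho_p$, where $\rho_p$ has conductor $p^m$ with $m=\nu_p(Q)$. We show that there are constants $0<c\le1\le C$ such that for $g\in\gcal(\bbz_p)$
\begin{equation}\label{e:LocalCharacter}
|\tau(\rho_p(g))|\le Cp^{-cm+Cv},\qquad v:=\sum_\iota\min(m,\dep_{p,\iota}(g)).
\end{equation}
Multiplying over $p\mid Q$ then gives the bound $Q^{-c+C|I|\eta+o(1)}$, which proves the proposition for small $\eta$. We may assume that all the depths are less than $m$, since otherwise \eqref{e:LocalCharacter} is trivial.

For $\hbf=(h_1,\dots,h_d)$ put $\Phi(\hbf):=\prod_jh_jgh_j^{-1}$. By Schur's lemma, the average of $\rho_p(\Phi(\hbf))$ over $\gcal(\bbz_p)^d$ is the scalar $\tau(\rho_p(g))^d$. With $y_j:=h_jgh_j^{-1}$, the right-trivialized differential of $\Phi$ is
\[
(X_j)_j\mapsto\sum_j\Ad(y_1\cdots y_{j-1})(1-\Ad y_j)X_j.
\]
By induction on the number of terms, its image is $\sum_j(1-\Ad y_j)\gfr$. Let $f_\alpha(g,\hbf)$ be the $d\times d$ minors of the $d\times d^2$ matrix $(1-\Ad y_j)_j$.

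Suppose that $g\in\bbg(\overline\bbq)$ and that no $\varrho_\iota(g)$ is scalar. The conjugates of $(1-\Ad g)\gfr$ span an ideal which maps onto the Lie algebra of $\bbg_s$. The quotient by this ideal is both nilpotent and perfect, so it is zero. Hence $d$ of the conjugates span $\gfr$, and some $f_\alpha(g,\cdot)$ is non-zero.

Now expand the $f_\alpha$ in finitely many linearly independent functions of $\hbf$; these stay independent modulo almost every prime. We have just seen that the coefficients, which are functions of $g$, have common zeros only where some $\varrho_\iota(g)$ is scalar. By the Nullstellensatz, uniformly in $p$ and $g\in\gcal(\bbz_p)$,
\begin{equation}\label{e:Minors}
\max_\alpha\|f_\alpha(g,\cdot)\|\gg p^{-O(v)}.
\end{equation}

Let $m\ge2$ and $b:=\lfloor m/2\rfloor$. Suppose that some $f_\alpha(g,\hbf)$ is non-zero modulo $p^b$. Then the image of the differential contains $p^{b-1}\gfr$. On the coset $G_p[p^{m-b}]^d\hbf$ the map $\Phi$ is affine modulo $p^m$. So its distribution there is invariant under $G_p[p^{m-1}]$ modulo $p^m$. As $\rho_p$ has no non-zero vector fixed by this normal subgroup, the coset contributes zero to the average. Therefore $|\tau(\rho_p(g))|^d$ is at most the probability that all the $f_\alpha(g,\hbf)$ vanish modulo $p^b$. Since $b\ge m/3$, \eqref{e:LocalCharacter} follows from \eqref{e:Minors} and Lemma~\ref{l:Remez}.

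Let $m=1$, so that $v=0$. We may assume that $p$ is large. By \eqref{e:Minors} and Lemma~\ref{l:Remez}, $\Phi$ is a submersion outside a subset of $\gcal(\bbf_p)^d$ of density $O(1/p)$. The remaining points of any fiber lie on components of dimension $d(d-1)$ and bounded total degree, so there are $O(p^{d(d-1)})$ of them. Thus the distribution of $\Phi$ is the sum of a measure of mass $O(1/p)$ and a measure of density $O(1)$. By Plancherel's formula,
\[
|\tau(\rho_p(g))|^d\ll p^{-1}+(\dim\rho_p)^{-1/2}.
\]
For large $p$, every non-trivial irreducible representation of $\gcal(\bbf_p)$ has dimension at least a fixed positive power of $p$ (see \cite[Corollary 14]{SGV} and \cite{LS}). This gives \eqref{e:LocalCharacter}.
\end{proof}

\section{Expansion and non-concentration.}\label{s:Reduction}
In this section we deduce Theorem~\ref{t:main} from the following result, which is proved in Sections~\ref{s:Tests} and~\ref{s:Rounds}. The constant $\eta$ is the one from Proposition~\ref{p:Character}.

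\begin{thm}[Non-concentration]\label{t:NonConcentration}
Fix $\iota\in I$ and $0<\vare<1$. Suppose that $C_1$ is large enough in terms of $\bbg$ and $\vare$, and that the integer $L$ is large enough in terms of $\bbg$, $\vare$ and $C_1$. Let $16\le M\le2L$, let $\kappa:=\lceil C_1\log\log M\rceil$, and let $n$ be the least even integer that is at least $L/\sqrt\kappa$.

Let $\gbf_1,\dots,\gbf_\kappa\in G^\kappa$ be independent random tuples. With probability at least $1-\exp(-L^{1/9})$ the following holds for every $Q$ coprime to $q_0$ with $L\le\log Q<L+1$ and $\max_p\nu_p(Q)\le M$. For all but at most $\vare\kappa$ indices $r$,
\begin{equation}\label{e:NonConcentration}
\mu_{\gbf_r}^{(2n)}(Z_\iota(q))\le\vare^{2n}\quad\text{for every divisor }q\ge Q^\eta\text{ of }Q.
\end{equation}
\end{thm}

Combined with Proposition~\ref{p:Character}, this shows that $\rho(\mu_{\gbf_r})$ has very few large eigenvalues. The next lemma shows that the other generators nearly annihilate the corresponding eigenvectors.

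\begin{lem}\label{l:Compression}
Let $\rho$ be an irreducible unitary representation of $G$, and let $P$ be an orthogonal projection with $\tau(P)\le\beta\le1$. Let $\hbf\in G^{k'}$ be a random tuple, and let $a\le k'/2$ be a positive integer. Then
\[
\|\rho(\mu_\hbf)P\|^{2a}\le4^a(2a/k')^{a/4}+Y,
\]
where $Y\ge0$ is a random variable with $\bbe Y\le(\dim\rho)^{1/2}\beta^{a/4}$.
\end{lem}
\begin{proof}
The left side is the norm of $(P\rho(\mu_\hbf)^2P)^a$. This operator is the average of
\[
P\rho(s_1s_2)P\rho(s_3s_4)P\cdots P\rho(s_{2a-1}s_{2a})P
\]
over all words $s_1\cdots s_{2a}$ in the letters $h_j^{\pm1}$. Call an odd position {\em isolated} if its generator occurs at no other position. If fewer than $a/2$ positions are isolated, then at least $a/4$ positions repeat a generator that occurred earlier. The proportion of such words is at most $2^{2a}(2a/k')^{a/4}$, and each contributes an operator of norm at most $1$.

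For any other word the operator has the form $A_0\rho(c_1)A_1\cdots\rho(c_j)A_j$ with $j\ge a/2$. Here the $c_i$ are independent Haar-random elements, and are independent of the $A_i$. Each $A_i$ is a product of contractions, one of which is $P$, so $\|A_i\|_{\rm HS}^2\le\beta\dim\rho$. Schur orthogonality gives
\[
\bbe_c\|A\rho(c)B\|_{\rm HS}^2=\|A\|_{\rm HS}^2\|B\|_{\rm HS}^2/\dim\rho.
\]
So the expected square of the Hilbert--Schmidt norm of our operator is at most $\beta^{j+1}\dim\rho$. Take for $Y$ the total contribution of the norms of these operators to the average.
\end{proof}

\begin{proof}[Theorem~\ref{t:NonConcentration} implies Theorem~\ref{t:main}]
It is enough to take $0<\vare<1$ and prove that $\|\rho(\mu_\gbf)\|\le(|I|+9)\vare$ for every non-trivial irreducible $\rho$ whose conductor $Q$ satisfies $\max_p\nu_p(Q)\le M$. As $k\ge C$, we may assume that $k$ is large. Put $c_0:=\vare^2/(100N^2)$.

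Suppose first that $\log Q<\lceil c_0k\rceil$. The operators $\frac12(\rho(g_j)+\rho(g_j)^*)$ are independent self-adjoint contractions of mean zero. The matrix Hoeffding inequality \cite[Theorem 1.3]{Tro} gives
\[
\bbp(\|\rho(\mu_\gbf)\|>\vare)\le2(\dim\rho)e^{-\vare^2k/8}.
\]
The sum over all these $\rho$ is at most $e^{-\vare^2k/20}$.

Now let $L\ge c_0k$ be an integer, and suppose $L\le\log Q<L+1$. Then $\nu_p(Q)\le2L$. We use Theorem~\ref{t:NonConcentration} with $\min(M,2L)$ in place of $M$. If $C$ is large, then $\kappa^2\le\vare^2k$. Split $\gbf$ into batches, each consisting of $\kappa$ tuples of length $\kappa$, leaving fewer than $\kappa^2$ generators aside. Outside an event of probability at most $\sum_{L\ge c_0k}k|I|\exp(-L^{1/9})$, the conclusion of Theorem~\ref{t:NonConcentration} holds for all $L$, all batches and all $\iota$. Then for each $Q$, all but $(|I|+1)\vare k$ of the generators lie in tuples $\gbf_r$ that satisfy \eqref{e:NonConcentration} for every $\iota$. We call these tuples {\em good}.

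Let $\gbf_r$ be any of the tuples. Put $T_r:=\rho(\mu_{\gbf_r})$, and let $P_r$ be the spectral projection of $T_r$ for the eigenvalues of absolute value greater than $4\vare$. The integer $Q$ has at most $e^{O(L/\log L)}$ divisors, while $n\ge L/\sqrt\kappa$ and $\kappa\le2C_1\log\log L$. If $C_1$ is large, we also have $Q^{-c_1}\le\vare^{2n}$. So for good $\gbf_r$, Proposition~\ref{p:Character} gives
\[
\tau(T_r^{2n})\le|I|e^{O(L/\log L)}\vare^{2n}+Q^{-c_1}\le2^n\vare^{2n},
\]
and therefore
\[
\tau(P_r)\le8^{-n}\le e^{-L/\sqrt\kappa}.
\]

Condition on a good $\gbf_r$, and apply Lemma~\ref{l:Compression} to $P_r$ and the tuple $\hbf$ of the other $k-\kappa$ generators. Take $a=\lceil C_2\sqrt\kappa\rceil$, with $C_2$ large in terms of $N$. By Markov's inequality, $Y\le e^{-L}$ except with probability $Q^{-N^2-3}$. Since $a\ll k^{1/4}$ and $L\ge c_0k$, we then have
\[
\|\rho(\mu_\hbf)P_r\|\le2\Big(\frac{2a}{k-\kappa}\Big)^{1/8}+e^{-L/2a}\le\vare^2,
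\]
and so $\|\rho(\mu_\gbf)P_r\|\le\vare^2+\kappa/k\le2\vare^2$. The exceptional probabilities add up to at most $k\sum_{Q\ge e^{c_0k}}Q^{-3}$. In total we have discarded events of probability less than $\exp(-k^{1/10})$.

Finally, let $f$ be a unit eigenvector of $\rho(\mu_\gbf)$ with eigenvalue $\lambda$, where $|\lambda|\ge\vare$. For good $\gbf_r$ we have $|\lambda|\,\|P_rf\|=\|P_r\rho(\mu_\gbf)f\|\le2\vare^2$. Hence
\[
|\langle T_rf,f\rangle|\le4\vare+\|P_rf\|^2\le8\vare.
\]
Averaging over all the generators gives $|\lambda|\le8\vare+(|I|+1)\vare$.
\end{proof}

\section{Words in which some generators are rare.}\label{s:Tests}
From now on $\iota$ is fixed and is dropped from the notation. We put $t:=\lceil100/\vare^2\rceil$, and consider words in letters $x_1^{\pm1},\dots,x_\kappa^{\pm1}$, with $\kappa\ge t$. They are evaluated at a tuple $\gbf\in G^\kappa$.

\subsection{Tests and their defects.}
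A {\em test of type $(\omega,n)$} consists of a set $S$ of $t$ indices and two words
\[
W=\sigma_\omega u_\omega\sigma_{\omega-1}\cdots\sigma_1u_1\sigma_0,\qquad
W'=\sigma_\omega u'_\omega\sigma_{\omega-1}\cdots\sigma_1u'_1\sigma_0.
\]
The $\sigma_j$ are letters with index in $S$, and $\sigma_j\ne\sigma_{j-1}^{-1}$. The {\em blocks} $u_j,u_j'$ are words of length $n$ in the letters with index outside $S$. The {\em defect} of the test at $p$ is
\[
\ell_p:=\dep_p(W^{-1}W')-\min_j\dep_p(u_j^{-1}u_j')\ge0.
\]
We set $\ell_p:=0$ if the minimum is infinite. Thus a positive defect means that $W$ and $W'$ agree to a higher order than their blocks do.

We also regard each non-trivial reduced word $w$ as a {\em simple test}, with defect $\ell_p:=\dep_p(w)$.

\begin{lem}\label{l:Tail}
For a random $\gbf\in G^\kappa$, the defects of a given test at different primes are independent, and
\begin{equation}\label{e:Tail}
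\bbp(\ell_p>(j-1)D)\le Dp^{-j}\qquad(j\ge1).
\end{equation}
Here $D$ is an integer, with $D\ll\omega$ for the tests of type $(\omega,n)$ and $D\ll\kappa n$ for the simple tests of length at most $2n$.
\end{lem}

The point is that in the first case $D$ does not depend on the length of the blocks. The proof uses the familiar degeneration to matrices of rank one, as in the study of mixed identities \cite{Tom}.

\begin{proof}
Independence is clear, since $\ell_p$ depends only on the $p$-component of $\gbf$. Let $X,Y$ be matrices over $\ocal$ of the same shape, both non-zero modulo $p$. Write $X\wedge Y$ for the array $(X_aY_b-X_bY_a)_{a,b}$, where $a,b$ range over the positions of the entries. It is divisible by $p^v$ exactly when $X$ and $Y$ are proportional modulo $p^v$.

Consider a test of type $(\omega,n)$. Condition on the generators outside $S$, so that the blocks are constants.

{\bf Claim.} If $\dep_p(W^{-1}W')\ge v$ for all values of $(x_j)_{j\in S}$ in $\gcal(\ocal)^t$, then $\dep_p(u_j^{-1}u'_j)\ge v$ for every $j$.

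It is enough to treat $j=1$. Indeed, we can then replace $u_1'$ by $u_1$, cancel $u_1\sigma_0$, and use induction on $\omega$. Cancel $\sigma_0$, and substitute $x_j=h_j\gamma(z)h_j'$ with $h_j,h_j'\in\gcal(\ocal)$ and $z\in\ocal^\times$. For each letter $\sigma$ with index in $S$, $\varrho(\sigma)$ is now a Laurent polynomial in $z$. By (G3) its top coefficient is the product $y_\sigma\phi_\sigma$ of a column and a row. For $\sigma=x_j$ the column depends only on $h_j$ and the row only on $h_j'$. For $\sigma=x_j^{-1}$ it is the other way round. Hence $\phi_\sigma$ and $y_{\sigma'}$ depend on different variables unless $\sigma'=\sigma^{-1}$.

By (G1) and (G3), the possible values modulo $p$ of each $y_\sigma$, and of each $\phi_\sigma$, form an irreducible set which spans the whole space. The top coefficient of $\varrho(W)$ is
\[
\alpha\,y_{\sigma_\omega}\phi_{\sigma_1}\varrho(u_1),\qquad\alpha:=\prod_{j=2}^\omega\phi_{\sigma_j}\varrho(u_j)y_{\sigma_{j-1}},
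\]
and no factor of $\alpha$ vanishes identically modulo $p$. The same holds for $W'$, with a scalar $\alpha'$.

Suppose that $v_1:=\dep_p(u_1u_1'^{-1})<v$. Write $\varrho(u_1u_1'^{-1})$ as a scalar plus $p^{v_1}X$, where $X$ is not scalar modulo $p$. An irreducible spanning set cannot consist of eigenvectors of a non-scalar matrix. Since $\gcal_{\overline\bbf_p}^{2t}$ is irreducible, we can therefore choose the $h_j,h_j'$ so that $\alpha$ and $\alpha'$ are units and $\phi_{\sigma_1}$ is not an eigenvector of $X$ modulo $p$. Then the top coefficient of $\varrho(W)\wedge\varrho(W')$ is not divisible by $p^{v_1+1}$. The residue field is infinite, so the same is true of the value at some $z\in\ocal^\times$. This contradiction proves the Claim.

Let $v_0:=\min_j\dep_p(u_j^{-1}u_j')$, and suppose that it is finite. By the Claim, some entry $f$ of $\varrho(W)\wedge\varrho(W')$ satisfies $\|f\|\ge p^{-v_0}$. It has degree $O(\omega)$ in the $t$ generators from $S$ and their inverses. Now \eqref{e:Tail} follows from Lemma~\ref{l:Remez} with $l=(j-1)D+1$.

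For a simple test $w$, make the same substitution in all the letters. For suitable $h_j,h_j'$ the top coefficient of $\varrho(w)$ has rank one modulo $p$, and so is not scalar. Hence some entry of $\varrho(w)\wedge1$ has norm $1$, and Lemma~\ref{l:Remez} applies with $\kappa$ variables.
\end{proof}

\subsection{All moduli at once.}
For a finite set $\mathcal T$ of tests, a tuple $\gbf$ and a modulus $Q$, put
\[
\Delta(\mathcal T,\gbf,Q):=\max_{\mathcal T}\sum_{p\mid Q}\min(\ell_p,\nu_p(Q))\log p.
\]
The bound \eqref{e:Tail} is not summable over $p$, so we cannot control $\Delta$ for one tuple and all $Q$. This is why Theorem~\ref{t:NonConcentration} involves several tuples: a prime is rarely bad for more than two of them.

\begin{lem}\label{l:Uniform}
Let $\kappa\ge3$, and let $\mathcal T$ be a set of at most $e^B$ tests, each satisfying \eqref{e:Tail}.
\begin{enumerate}
\item Suppose $B\ge(\kappa D)^5$, and let $\gbf_1,\dots,\gbf_\kappa\in G^\kappa$ be independent random tuples. With probability at least $1-e^{-B}$, every $Q$ coprime to $q_0$ with $\max_p\nu_p(Q)\le M$ satisfies
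\[
\sum_r\Delta(\mathcal T,\gbf_r,Q)\le2\log Q+6\kappa B\min(D,M).
\]
\item Let $L$ be large and $h\ge6D\log L$. For a random tuple, the probability that some test in $\mathcal T$ has positive defect at more than $h$ primes $p\le e^{L+1}$ is at most $e^B(6D\log L/h)^h$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose one test for each $r$. Let $\ell_{r,p}$ be its defect for $\gbf_r$, and put
\[
J_{r,p}:=\lceil\ell_{r,p}/D\rceil,\qquad J_p:=\max\Big(0,\sum_rJ_{r,p}-2\Big).
\]
The $J_{r,p}$ are independent, and $\bbp(J_{r,p}\ge j)\le Dp^{-j}$ for $j\ge1$. For every $p$ this gives $\bbe\,p^{J_p/2}\le(4D)^\kappa$.

Suppose $p\ge(\kappa D)^4$. There are at most $\kappa^j$ ways to write $j$ as an ordered sum of $\kappa$ non-negative integers. So
\[
\bbp\Big(\sum_rJ_{r,p}\ge j\Big)\le(\kappa D/p)^j\le p^{-3j/4},
\]
and hence
\[
\bbe\,p^{J_p/2}\le1+\sum_{j\ge3}p^{-1-j/4}\le1+2p^{-7/4}.
\]
Multiplying over all primes, we get $\bbe\exp(\frac12\sum_pJ_p\log p)\le e^{\kappa B}$. There are at most $e^{\kappa B}$ choices of the tests. So with probability at least $1-e^{-\kappa B}$ all of them satisfy $\sum_pJ_p\log p\le6\kappa B$. It remains to note that
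\[
\sum_r\min(\ell_{r,p},\nu_p(Q))\le(J_p+2)\min(D,\nu_p(Q))\le2\nu_p(Q)+J_p\min(D,M).
\]

(2) For one test, the events $\{\ell_p>0\}$ with $p\le e^{L+1}$ are independent. By Mertens' theorem their probabilities add up to at most $2D\log L$. So for an integer $j>h$, the probability that at least $j$ of them occur is at most $(2D\log L)^j/j!\le(6D\log L/h)^h$.
\end{proof}

\section{Proof of non-concentration.}\label{s:Rounds}
For $\gbf\in G^\kappa$, let $\ncal_n(q)$ be the number of pairs $(u,u')$ of words of length $n$ with $u^{-1}u'\in Z(q)$. Thus $\mu_\gbf^{(2n)}(Z(q))=(2\kappa)^{-2n}\ncal_n(q)$.

\subsection{Non-backtracking products.}
The following is a form of the Ihara--Bass identity \cite{Bas} with operator coefficients; compare \cite{BC}.

\begin{lem}\label{l:NonBacktracking}
Let $a_\sigma$ be contractions of a finite-dimensional Hilbert space, indexed by $t$ letters and their inverses, with $a_{\sigma^{-1}}=a_\sigma^*$. Suppose that $\sum_\sigma\langle a_\sigma f,f\rangle>4\sqrt t$ for a unit vector $f$. Then for each $l\ge1$ there is a reduced word $\sigma_l\cdots\sigma_1$ with $\|a_{\sigma_l}\cdots a_{\sigma_1}\|\ge t^{-l/2}$.
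\end{lem}
\begin{proof}
For $0\le z\le z_0:=1/(2\sqrt t)$ put
\[
b_\sigma(z):=(1-z^2a_\sigma a_\sigma^*)^{-1}(za_\sigma-z^2a_\sigma a_\sigma^*),\qquad H(z):=1-\sum_\sigma b_\sigma(z).
\]
The identity $(1-z^2aa^*)^{-1}a=a(1-z^2a^*a)^{-1}$ shows that $H(z)$ is self-adjoint, and also that $b_\sigma=za_\sigma(1-b_{\sigma^{-1}})$. Since $\|b_\sigma(z)-za_\sigma\|\le2z^2$, we have
\[
\langle H(z_0)f,f\rangle<1-4\sqrt t\,z_0+4tz_0^2=0.
\]
But $H(0)=1$, so $H(z)v=0$ for some $0<z\le z_0$ and some $v\ne0$. The vectors $v_\sigma:=b_\sigma(z)v$ have sum $v$, and satisfy
\[
v_\sigma=za_\sigma\sum_{\sigma'\ne\sigma^{-1}}v_{\sigma'}.
\]
Iterate this $l$ times, starting from a $v_\sigma$ of largest norm. We find that some reduced product of length $l$ has norm at least $(2tz)^{-l}\ge t^{-l/2}$.
\end{proof}

\subsection{One round.}
The next proposition is deterministic. It passes from words of length $n$ to words of length roughly $\omega n$, with almost no loss in the exponential rate.

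Here is the idea. If long words collide too often, then a small set $F$ carries an adjacency operator of large norm. Removing $t$ generators barely changes that norm. So we can walk inside $F$ along long blocks that avoid these generators, and use them only to separate the blocks. As $F$ is small, many such walks have the same endpoint. If the defects are small, this forces the blocks to collide too often.

\begin{prop}\label{p:Round}
Let $\gbf\in G^\kappa$, and let $Q$ be coprime to $q_0$. Let $n,n',\omega$ be positive integers with $n$ even, and let $\theta$ be a real number, such that
\begin{equation}\label{e:RoundHypotheses}
\frac{1600t}{\vare^3\kappa}\le\theta\le1,\qquad\max\big((2\kappa+1)^{n'},\,2t^{\omega+1}\big)\le e^{\theta n\omega/2}.
\end{equation}
Let $\mathcal T$ be the set of all tests of type $(\omega,n)$, and put $\Delta:=\Delta(\mathcal T,\gbf,Q)$. Assume that each test in $\mathcal T$ has positive defect at no more than $h:=\theta n\omega/(2\log\kappa)$ primes dividing $Q$.

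Let $\Lambda'\ge\vare\kappa$, and assume that $\ncal_n(q)\le\Lambda'^{2n}$ for all $q\mid Q$ with $\log q>L'$. Then
\[
\ncal_{n'}(q)\le(e^{2\theta}\Lambda')^{2n'}\quad\text{for all }q\mid Q\text{ with }\log q>L'+\Delta+\frac{3\log Q}\kappa.
\]
\end{prop}
\begin{proof}
Fix such a $q$. Let $F$ be the ball of radius $n'$ about the identity in the Cayley graph of $G/Z(q)$, so that $|F|\le(2\kappa+1)^{n'}$. For a letter $\sigma$, let $U_\sigma$ be the compression to $\ell^2(F)$ of left translation by $\sigma$. Put $A:=\sum_\sigma U_\sigma$ and $\Lambda:=\|A\|$. Then $\ncal_{n'}(q)=\|A^{n'}\delta_1\|^2\le\Lambda^{2n'}$. So we assume that $\Lambda>e^{2\theta}\Lambda'$, and look for a contradiction.

{\bf Step 1: the rare generators.} Since $F$ is connected, $A$ has a positive unit eigenvector $f$ with eigenvalue $\Lambda$. Let $S$ consist of the $t$ indices $j$ for which $\langle U_{x_j}f,f\rangle$ is largest. Let $A_S$ be the sum of the $U_\sigma$ over the letters with index in $S$, and put $A_0:=A-A_S$. Then
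\begin{equation}\label{e:Rare}
\vare t\le t\Lambda/\kappa\le\langle A_Sf,f\rangle\le2t.
\end{equation}

{\bf Step 2: a contraction built from blocks.} We construct a symmetric matrix $R$ with non-negative entries such that
\begin{equation}\label{e:Kernel}
\|R\|\le1,\qquad\|Rf-f\|\le\vare/8,\qquad R\le(e^\theta/\Lambda)^{n/2}A_0^{n/2}\text{ entrywise}.
\end{equation}
We use a ground state transform. Define $y:F\to[0,1]$ by $A_0f=\Lambda yf$, and put $\tilde f:=\sqrt y\,f$. By \eqref{e:Rare},
\[
\|f-\tilde f\|^2\le\sum_F(1-y)f^2\le2t/\Lambda.
\]
Every edge counted by $A_0$ joins two points at which $y>0$. So we may define
\[
\tilde A(x,x'):=\frac{A_0(x,x')}{\Lambda\sqrt{y(x)y(x')}},
\]
with the value zero where $A_0(x,x')=0$. This matrix is symmetric and non-negative. It fixes $\tilde f$, which is positive on $\{y>0\}$, so it has norm at most $1$.

A path $\xi_0,\dots,\xi_{n/2}$ along the edges of $A_0$ contributes the weight $\Lambda^{-n/2}e^\Xi$ to $\tilde A^{n/2}$, where
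\[
\Xi:=\frac12\sum_{l=1}^{n/2}\Big(\log\frac1{y(\xi_{l-1})}+\log\frac1{y(\xi_l)}\Big)\ge0.
\]
Let $R$ be the part of $\tilde A^{n/2}$ that comes from the paths with $\Xi\le\theta n/2$. It is symmetric, and the first and third properties in \eqref{e:Kernel} are clear.

For the second, multiply the weight of each path by $\tilde f(\xi_0)\tilde f(\xi_{n/2})$. We get a measure on paths under which every $\xi_l$ has distribution $\tilde f^2$. As $y\log(1/y)\le1-y$, the integral of $\Xi$ is at most $(n/2)(2t/\Lambda)$. By Markov's inequality,
\[
\langle R\tilde f,\tilde f\rangle\ge\|\tilde f\|^2-\frac{2t}{\theta\Lambda},\qquad\text{so}\qquad\|R\tilde f-\tilde f\|^2\le\frac{4t}{\theta\Lambda}.
\]
Therefore $\|Rf-f\|\le5\sqrt{t/(\theta\Lambda)}$. This is at most $\vare/8$, by \eqref{e:RoundHypotheses} and $\Lambda\ge\vare\kappa$.

{\bf Step 3: many collisions.} For the letters with index in $S$, put $a_\sigma:=RU_\sigma R$. By \eqref{e:Rare} and \eqref{e:Kernel},
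\[
\sum_\sigma\langle a_\sigma f,f\rangle=\langle A_SRf,Rf\rangle\ge\vare t-4t\cdot\frac\vare8>4\sqrt t.
\]
Lemma~\ref{l:NonBacktracking} gives a reduced word $\sigma_\omega\cdots\sigma_0$ such that
\[
X:=U_{\sigma_\omega}R^2U_{\sigma_{\omega-1}}\cdots R^2U_{\sigma_0}\quad\text{satisfies}\quad\|X\|^2\ge t^{-(\omega+1)}.
\]
Let $\mathcal C$ be the set of tests $(W,W')$ of type $(\omega,n)$, with this $S$ and these $\sigma_j$, for which $W^{-1}W'\in Z(q)$. By \eqref{e:Kernel}, $X(x,x')$ is at most $(e^\theta/\Lambda)^{n\omega}$ times the number of choices of the blocks for which $Wx'=x$. Bounding $\|X\|$ by the Hilbert--Schmidt norm, we get
\begin{equation}\label{e:Many}
t^{-(\omega+1)}\le|F|\,(e^\theta/\Lambda)^{2n\omega}\,|\mathcal C|.
\end{equation}

{\bf Step 4: few collisions.} Put $m_p:=\nu_p(q)$. For a test in $\mathcal C$ and $p\mid q$, put $\ell_p':=\min(\ell_p,m_p)$. By the definition of the defect,
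\[
u_j^{-1}u_j'\in Z\Big(\prod_pp^{m_p-\ell'_p}\Big)\quad\text{for all }j.
\]
This modulus depends on the test, and there are too many possibilities to sum over. We round it down to a random modulus instead.

Let $\zeta_p\in\{0,1,\dots,\kappa\}$, for $p\mid q$, be independent, and take each positive value with probability $\kappa^{-2}$. Put
\[
q_\zeta:=\prod_pp^{m_p-\lfloor\zeta_pm_p/\kappa\rfloor}.
\]
Fix a test in $\mathcal C$. With probability at least $\kappa^{-2h}$ we have $\zeta_p=\lceil\kappa\ell_p'/m_p\rceil$ at all the primes where $\ell_p'>0$. In that case $u_j^{-1}u_j'\in Z(q_\zeta)$ for all $j$, and these primes contribute at most $\Delta+(\log Q)/\kappa$ to $\log(q/q_\zeta)$. Since $\bbe\zeta_p\le1$, the other primes contribute at most $2(\log Q)/\kappa$ with conditional probability at least $1/2$.

So with probability at least $\frac12\kappa^{-2h}$, we have both $\log q_\zeta>L'$ and $u_j^{-1}u_j'\in Z(q_\zeta)$ for all $j$. For any fixed $\zeta$ with $\log q_\zeta>L'$, the number of tests with the latter property is at most $\ncal_n(q_\zeta)^\omega\le\Lambda'^{2n\omega}$. Hence
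\[
|\mathcal C|\le2\kappa^{2h}\Lambda'^{2n\omega}=2e^{\theta n\omega}\Lambda'^{2n\omega}.
\]
Substituting this in \eqref{e:Many}, and using \eqref{e:RoundHypotheses} and $\Lambda>e^{2\theta}\Lambda'$, we obtain
\[
t^{-(\omega+1)}<e^{\theta n\omega/2}\cdot2e^{\theta n\omega}\cdot e^{-2\theta n\omega}=2e^{-\theta n\omega/2}\le t^{-(\omega+1)}.
\]
This is the desired contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:NonConcentration}.}
Note that $C_1\le\kappa\le2C_1\log\log L$. So $\kappa$ is as large as we wish, while $\kappa=(\log L)^{o(1)}$ as $L\to\infty$. The implied constants below do not depend on $C_1$.

{\bf The parameters.} Put $K_0:=\sqrt\kappa$ and
\[
K_{i+1}:=\begin{cases}K_i\min(K_i^{1/10},L^{1/100})&\text{if }K_i\le M^2,\\K_iL^{1/100}&\text{otherwise.}\end{cases}
\]
Stop at the first index $s$ with $K_s\ge L^{7/8}$. Fewer than $100$ steps multiply $K_i$ by $L^{1/100}$. Each other step multiplies $\log K_i$ by $11/10$, and occurs while $K_i\le M^2$. Therefore
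\begin{equation}\label{e:NumberOfRounds}
s+1\ll\log\log M\le\kappa/C_1.
\end{equation}
Let $n_i$ be the least even integer that is at least $L/K_i$. Then $n_0=n$, every $n_i$ is at least $L^{1/9}$, and $n_s\le L^{1/8}+2$. For $i<s$ put
\[
\theta_i:=\frac{1600t}{\vare^3\kappa}+K_i^{-1/10},\qquad\omega_i:=\Big\lceil\frac{2n_i\log(2\kappa+1)}{\theta_in_{i+1}}\Big\rceil.
\]
Since $K_{i+1}\ge2K_i$, \eqref{e:NumberOfRounds} gives $\sum_i\theta_i\le1/4$ when $C_1$ is large. Also $\theta_in_{i+1}\ge L^{1/9}/\kappa$. So \eqref{e:RoundHypotheses} holds for $(\theta,n,n',\omega)=(\theta_i,n_{i+1},n_i,\omega_i)$.

For $i<s$, let $\mathcal T_i$ be the set of tests of type $(\omega_i,n_{i+1})$. It has at most $e^{B_i}$ elements, where $B_i:=3\omega_in_{i+1}\log(2\kappa)$. Let $\mathcal T_s$ be the set of simple tests of length at most $2n_s$. It has at most $e^{B_s}$ elements, where $B_s:=L^{2/3}$. Let $D_i$ be the integer that Lemma~\ref{l:Tail} gives for $\mathcal T_i$. We claim that for $0\le i\le s$
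\begin{equation}\label{e:Budget}
B_i\ge(\kappa D_i)^5\qquad\text{and}\qquad B_i\min(D_i,M)\le LK_i^{-1/5}.
\end{equation}
For $i=s$ this follows from $D_s\le L^{1/8+o(1)}$ and $K_s\le L$. For $i<s$ we have
\[
D_i\ll\omega_i\ll\frac{\log\kappa}{\theta_i}\cdot\frac{K_{i+1}}{K_i},\qquad B_i\ll\frac{\log^2\kappa}{\theta_i}\cdot\frac L{K_i},\qquad\frac1{\theta_i}\le\min(\kappa,K_i^{1/10}).
\]
So $D_i\le L^{1/90}$, which gives the first inequality, because $B_i\ge L^{1/9}$. As $K_i\ge\sqrt\kappa$, we also get $B_i\le LK_i^{-3/4}$. Finally, if $K_i\le M^2$ then $D_i\le K_i^{1/2}$, and otherwise $M\le K_i^{1/2}$. This proves \eqref{e:Budget}.

{\bf The good event.} Apply Lemma~\ref{l:Uniform}(1) to every $\mathcal T_i$. Apply Lemma~\ref{l:Uniform}(2) to every $\gbf_r$ and every $\mathcal T_i$ with $i<s$, taking
\[
h=h_i:=\frac{\theta_in_{i+1}\omega_i}{2\log\kappa}.
\]
We have $h_i\ge\omega_iL^{1/10}$ and $h_i\gg B_i/(\kappa\log^2\kappa)$. So the probability in part (2) is at most $e^{B_i}L^{-h_i/11}\le e^{-B_i}$. Since every $B_i$ is at least $3L^{1/9}$, all these conclusions hold together with probability at least $1-\exp(-L^{1/9})$. Assume that they do.

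Let $Q$ be as in the theorem, and write $\Delta_{r,i}:=\Delta(\mathcal T_i,\gbf_r,Q)$. By Lemma~\ref{l:Uniform}(1), \eqref{e:Budget} and \eqref{e:NumberOfRounds},
\[
\frac1\kappa\sum_r\sum_{i=0}^s\Delta_{r,i}\le\frac{2(s+1)}\kappa\log Q+6L\sum_{i=0}^sK_i^{-1/5}\le\frac{\vare\eta}2\log Q
\]
when $C_1$ is large. So all but at most $\vare\kappa$ indices $r$ satisfy $\sum_i\Delta_{r,i}\le\frac\eta2\log Q$. Fix such an $r$.

{\bf The induction.} Put $L_s:=\Delta_{r,s}$ and $\Lambda_s:=\vare\kappa$. For $i<s$ put
\[
L_i:=L_{i+1}+\Delta_{r,i}+\frac{3\log Q}\kappa,\qquad\Lambda_i:=e^{2\theta_i}\Lambda_{i+1}.
\]
We show by descending induction on $i$ that the tuple $\gbf_r$ satisfies
\[
\ncal_{n_i}(q)\le\Lambda_i^{2n_i}\quad\text{for all }q\mid Q\text{ with }\log q>L_i.
\]
If $\log q>L_s$, then no non-trivial reduced word of length at most $2n_s$ lies in $Z(q)$. So $\ncal_{n_s}(q)$ counts closed walks in the $2\kappa$-regular tree. By Kesten's bound \cite{Kes} it is at most $(2\sqrt{2\kappa})^{2n_s}\le\Lambda_s^{2n_s}$. The step from $i+1$ to $i$ is Proposition~\ref{p:Round}.

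At $i=0$ we have $\Lambda_0\le e^{1/2}\vare\kappa\le2\vare\kappa$. By \eqref{e:NumberOfRounds}, $L_0\le(\eta/2+3s/\kappa)\log Q<\eta\log Q$. Thus for every divisor $q\ge Q^\eta$ of $Q$,
\[
\mu_{\gbf_r}^{(2n)}(Z(q))=(2\kappa)^{-2n}\ncal_n(q)\le\vare^{2n}.
\]
This proves Theorem~\ref{t:NonConcentration}, and with it Theorem~\ref{t:main}.\qed

\section{Appendix A: small values of $p$-adic polynomials.}
We prove Lemma~\ref{l:Remez}, which is a $p$-adic inequality of Remez type. The argument is standard. For a polynomial $f$ over $\ocal$, let $\|f\|$ be the largest absolute value of a coefficient.

\begin{lem}\label{l:Polynomial}
Let $0\ne f\in\ocal[x_1,\dots,x_r]$ have degree at most $D_1$, where $D_1\ge1$. For Haar-random $x\in\bbz_p^r$ and real $l>0$,
\[
\bbp\big(|f(x)|_p\le p^{-l}\|f\|\big)\le rD_1\,p^{-\lceil l/(rD_1)\rceil}.
\]
\end{lem}
\begin{proof}
Let $r=1$. Over $\overline\bbq_p$ write
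\[
f=\beta\prod_i(x-\alpha_i)\prod_j(1-\gamma_jx),\qquad|\beta|_p=\|f\|,\quad|\alpha_i|_p\le1,\quad|\gamma_j|_p<1.
\]
If $x\in\bbz_p$ and $|f(x)|_p\le p^{-l}\|f\|$, then $|x-\alpha_i|_p\le p^{-l/D_1}$ for some $i$. For each $i$, these $x$ lie in one residue class modulo $p^{\lceil l/D_1\rceil}$.

In general, substitute the values of $x_1,\dots,x_r$ one at a time. If $|f(x)|_p\le p^{-l}\|f\|$, then at some step $j$ the norm of a non-zero polynomial is multiplied by at most $p^{-l/r}$. Given $x_1,\dots,x_{j-1}$, regard this polynomial as a polynomial in $x_{j+1},\dots,x_r$ with coefficients in $\ocal[x_j]$. Apply the case $r=1$ to a coefficient of largest norm, and sum over $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:Remez}]
By (G1) the special fiber of $\gcal^t$ is reduced and irreducible, and all its $\overline\bbf_p$-points lift to $\ocal$. So $f$ is a power of $p$ times a regular function whose reduction is non-zero, and $\|f\|$ is the absolute value of that power.

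Write $c_j=c_j^0\psi(x_j)$, where the $c_j^0$ are Haar-random in $\gcal(\bbz_p)$, the $x_j$ are Haar-random vectors over $\bbz_p$, and all are independent. Then $c$ is Haar-random. By (G2), for fixed $c^0$ the function $f(c)$ is a polynomial of degree $O(D_0)$ in $O(t)$ variables. Its norm is $\|f\|$, because $\psi$ is dominant modulo $p$. Now apply Lemma~\ref{l:Polynomial}.
\end{proof}

\begin{thebibliography}{GHSSV}
\bibitem[AR]{AR} N. Alon, Y. Roichman, {\em Random Cayley graphs and expanders}, Random Structures Algorithms {\bf 5} (1994), 271--284.
\bibitem[Bas]{Bas} H. Bass, {\em The Ihara--Selberg zeta function of a tree lattice}, Internat. J. Math. {\bf 3} (1992), 717--797.
\bibitem[BB]{BB} O. Becker, E. Breuillard, {\em Uniform expansion in finite groups of Lie type}, arXiv:2608.00755.
\bibitem[BC]{BC} C. Bordenave, B. Collins, {\em Eigenvalues of random lifts and polynomials of random permutation matrices}, Ann. of Math. {\bf 190} (2019), 811--875.
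\bibitem[BG1]{BG1} J. Bourgain, A. Gamburd, {\em Uniform expansion bounds for Cayley graphs of $\SL_2(\bbf_p)$}, Ann. of Math. {\bf 167} (2008), 625--642.
\bibitem[BG2]{BG2} J. Bourgain, A. Gamburd, {\em Expansion and random walks in $\SL_d(\bbz/p^n\bbz)$, I and II}, J. Eur. Math. Soc. {\bf 10} (2008), 987--1011, and {\bf 11} (2009), 1057--1103.
\bibitem[BGS]{BGS} J. Bourgain, A. Gamburd, P. Sarnak, {\em Affine linear sieve, expanders, and sum-product}, Invent. Math. {\bf 179} (2010), 559--644.
\bibitem[BV]{BV} J. Bourgain, P. Varj\'u, {\em Expansion in $\SL_d(\bbz/q\bbz)$, $q$ arbitrary}, Invent. Math. {\bf 188} (2012), 151--173.
\bibitem[BGGT]{BGGT} E. Breuillard, B. Green, R. Guralnick, T. Tao, {\em Expansion in finite simple groups of Lie type}, J. Eur. Math. Soc. {\bf 17} (2015), 1367--1434.
\bibitem[GHSSV]{GHSSV} A. Gamburd, S. Hoory, M. Shahshahani, A. Shalev, B. Vir\'ag, {\em On the girth of random Cayley graphs}, Random Structures Algorithms {\bf 35} (2009), 100--117.
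\bibitem[GJS]{GJS} A. Gamburd, D. Jakobson, P. Sarnak, {\em Spectra of elements in the group ring of ${\rm SU}(2)$}, J. Eur. Math. Soc. {\bf 1} (1999), 51--85.
\bibitem[HS]{HS} W. He, N. de Saxc\'e, {\em Linear random walks on the torus}, Duke Math. J. {\bf 171} (2022), 1061--1133.
\bibitem[Ioa]{Ioa} A. Ioana, {\em Orbit equivalence and Borel reducibility rigidity for profinite actions with spectral gap}, J. Eur. Math. Soc. {\bf 18} (2016), 2733--2784.
\bibitem[KR]{KR} V. Kaloshin, I. Rodnianski, {\em Diophantine properties of elements of ${\rm SO}(3)$}, Geom. Funct. Anal. {\bf 11} (2001), 953--970.
\bibitem[Kes]{Kes} H. Kesten, {\em Symmetric random walks on groups}, Trans. Amer. Math. Soc. {\bf 92} (1959), 336--354.
\bibitem[LS]{LS} V. Landazuri, G. Seitz, {\em On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra {\bf 32} (1974), 418--443.
\bibitem[PS]{PS} O. Pikhurko, K. Sakamoto, {\em A zero-one law for the spectral gap property of pairs in ${\rm SU}(2)$}, arXiv:2603.17869.
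\bibitem[SG1]{SG1} A. Salehi Golsefidy, {\em Super-approximation, I: $\mathfrak p$-adic semisimple case}, Int. Math. Res. Not. (2017), 7190--7263.
\bibitem[SG2]{SG2} A. Salehi Golsefidy, {\em Super-approximation, II: the $p$-adic case and the case of bounded powers of square-free integers}, J. Eur. Math. Soc. {\bf 21} (2019), 2163--2232.
\bibitem[SGV]{SGV} A. Salehi Golsefidy, P. Varj\'u, {\em Expansion in perfect groups}, Geom. Funct. Anal. {\bf 22} (2012), 1832--1891.
\bibitem[Tom]{Tom} G. Tomanov, {\em Generalized group identities in linear groups}, Math. USSR-Sb. {\bf 51} (1985), 33--46.
\bibitem[Tro]{Tro} J. Tropp, {\em User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. {\bf 12} (2012), 389--434.
\end{thebibliography}
\end{document}
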